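# A short proof of the Casteras–Monsaingeon theorem on invariant measures for the Moser–Trudinger Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casteras and Monsaingeon proved that the defocusing fractional Schrödinger equation with exponential nonlinearity on a closed manifold has an invariant measure on $H^s$ that charges arbitrarily large data and is carried by global solutions. We prove their two main theorems in under a page, for a larger range of parameters, by randomizing the phase of standing waves. We then show that the measure can be chosen to avoid constant functions and to have infinite second moment in every $H^r$ with $r>s$. Finally, we give a short globalization argument for their own high-regularity limit measure, with a growth bound at the endpoint regularity.

## 1. Results

Let $M$ be a compact Riemannian manifold without boundary, of dimension $d\ge1$, and let $\alpha,\beta>0$. We consider

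$$
i\partial_tu=Au+f(u),\qquad A=(-\Delta)^\alpha,\qquad f(z)=2\beta z e^{\beta|z|^2}. \tag{E}
$$

**Theorem 1.** *For every $s\in\mathbb R$ there are a probability measure $\mu$ on $L^2$ and a Borel set $\Sigma\subset H^s\cap L^2$ with $\mu(\Sigma)=1$ such that the following hold.*

**(a)** *We have $\int\|u\|_{H^s}^2\,d\mu<\infty$, and $\mu(\|u\|_{H^s}>K)>0$ for every $K$.*

**(b)** *There is a $C(\mathbb R;H^s)$-valued random variable $u$ whose paths solve (E) in the sense of distributions, and $u(t)$ has law $\mu$ for every $t$.*

**(c)** *If $s>d/2$, then (E) is globally well-posed on $\Sigma$: each $u_0\in\Sigma$ has a unique solution $\phi^tu_0$ in $C(\mathbb R;H^s)$, depending continuously on $u_0$, locally uniformly in time. The flow preserves $\Sigma$ and $\mu$. With $\zeta(z)=\sqrt z$,*

$$
\|\phi^tu_0\|_{H^r}\le C(u_0,r)\,\zeta\big(1+\ln(1+|t|)\big)\qquad(u_0\in\Sigma,\ r\le s,\ t\in\mathbb R). \tag{1}
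$$

### Previous results

Casteras and Monsaingeon [CM] obtained the following cases, for $d\ge2$.

- Their main result, Theorem 1.1, is (a) and (c) for $\alpha\le d/2<s$. It has $r<s$ in (1), with an increasing concave function $\zeta(z)\sim C\sqrt z$.
- Their Theorem 1.2 is (a) and (b) for $\alpha\le1$ and $s\le\min(d/2,1+\alpha)$, with paths in $L^2_{\rm loc}(\mathbb R;H^s)\cap C(\mathbb R;H^{s-\alpha})$.

Their proof uses the inviscid–infinite-dimensional (IID) limit of Sy [Sy] and Sy–Yu [SY]. It adds noise and damping to Galerkin approximations, following Kuksin [K], derives mass and energy balances, and takes two limits. It then globalizes by Bourgain's argument [B], or by compactness at low regularity. For $\alpha>d/2$, Robert [R] had constructed Gibbs measures.

Gueye, Longmou-Moffo and Sy [GLS] shortened one step of the IID scheme for power nonlinearities. Longmou-Moffo and Sy [LS] used the scheme to construct an $H^1$ flow for the exponential nonlinearity on surfaces. I know of no earlier proof of the theorems of [CM] outside this scheme.

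### What is new

Our main observation is that Theorem 1 needs only a sequence of standing waves that is unbounded in $H^s$. The classical spatially constant solutions provide one. **Section 2 is the entire proof.** Its only analytic tools are the algebra property of $H^s$ and Gronwall's inequality.

The method does not depend on the constant solutions. In Section 3 we replace them by oscillating standing waves and obtain a stronger statement.

**Theorem 2.** *Let $s>d/2$ or $0<s\le1+\alpha$. In Theorem 1 one can arrange that $\Sigma$ contains no constant function, lies in the closed unit ball of $L^2$, and spans an infinite-dimensional space, and that*

$$
\int\|u\|_{H^r}^2\,d\mu=\infty\qquad\text{for every } r>s. \tag{2}
$$

This covers all positive regularities treated in [CM]. Property (2) is the optimality that [CM, §1] expects of its measures but does not prove.

The measures in Theorems 1 and 2 are carried by periodic orbits, and we claim nothing about generic data. The theorems of [CM] make no such claim either. There, "supported on $H^s$" means $\mu(H^s)=1$, and the dimension of the support is left open. In [LS] it is left open whether the IID measure is itself carried by standing waves.

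For readers interested in that particular measure, Section 4 treats the high-regularity IID limit using the mass balance alone. Theorems 1 and 2 do not depend on Section 4, and no result of [CM] is used anywhere.

### Notation and standard facts

Let $(e_j)_{j\ge1}$ be a real orthonormal basis of $L^2$ with $-\Delta e_j=\lambda_je_j$ and $0=\lambda_1\le\lambda_2\le\cdots$. Put $a_j=\lambda_j^\alpha$, and let $P_N$ be the projection onto the first $N$ modes. On $H^r$ we use the equivalent norm

$$
\Big\|\sum_j u_je_j\Big\|_r^2=\sum_j(1+a_j)^{r/\alpha}|u_j|^2,
$$

with real inner product $(\cdot,\cdot)_r$. We drop the index when $r=0$. Hölder's inequality gives

$$
\|u\|_r\le\|u\|^{1-r/r'}\|u\|_{r'}^{r/r'}\qquad(0<r<r'). \tag{3}
$$

The embedding $H^{r'}\subset H^r$ is compact for $r<r'$. For $r>d/2$, the space $H^r$ embeds compactly in $C(M)$ and satisfies $\|uv\|_r\le C_r\|u\|_r\|v\|_r$. Summing the power series of $f$ then shows that $f:H^r\to H^r$ is Lipschitz on bounded sets, and that

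$$
\|f(u)\|_r\le2\beta\|u\|_r\,e^{b_r\|u\|_r^2},\qquad b_r=C_r^2. \tag{4}
$$

## 2. Proof of Theorem 1

Call $Q\in H^s\cap L^2$ a *profile* with frequency $\omega\in\mathbb R$ if $f(Q)\in L^1$ and

$$
AQ+f(Q)=\omega Q
$$

in the sense of distributions. Since $f(e^{i\theta}z)=e^{i\theta}f(z)$, the standing wave $e^{i(\theta-\omega t)}Q$ then solves (E) for every real $\theta$.

**Lemma.** *Let $Q_n$, $n\ge1$, be profiles with frequencies $\omega_n$ and norms $R_n=\|Q_n\|_s\ge2^n$. Let $\Theta$ be uniform on $\mathbb R/2\pi\mathbb Z$. Let $J$ be independent of $\Theta$, with*

$$
\mathbb P(J=n)=c\,n^{-2}R_n^{-2},
$$

*where $c$ is the normalizing constant. Then Theorem 1 holds with*

$$
\mu=\text{law of }e^{i\Theta}Q_J,\qquad \Sigma=\{e^{i\theta}Q_n:\theta\in\mathbb R,\ n\ge1\}.
$$

*Proof.* The set $\Sigma$ is a countable union of circles, so it is Borel, and $\mu(\Sigma)=1$.

(a) We have $\int\|u\|_s^2\,d\mu=c\sum n^{-2}<\infty$. Every circle has positive measure, and $R_n\to\infty$.

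(b) Put $u(t)=e^{i(\Theta-\omega_Jt)}Q_J$. Every path solves (E) and lies in $C(\mathbb R;H^s)$. Given $J$, the angle $\Theta-\omega_Jt$ is uniform, so $u(t)$ has law $\mu$.

(c) The formula $\phi^t(e^{i\theta}Q_n)=e^{i(\theta-\omega_nt)}Q_n$ gives a global solution for each datum in $\Sigma$. This flow rotates each circle. It therefore preserves $\Sigma$, $\mu$ and all Sobolev norms, and (1) follows.

It remains to check uniqueness and continuity. Let $u,v\in C([-T,T];H^s)$ be any two solutions. Let $L$ be a Lipschitz constant for $f$ on the $H^s$ ball of radius $1+\sup_t\|u(t)\|_s$. Both solutions satisfy Duhamel's formula

$$
u(t)=e^{-itA}u(0)-i\int_0^te^{-i(t-\tau)A}f(u(\tau))\,d\tau ,
$$

and $e^{-itA}$ is an isometry of $H^s$. Gronwall's inequality gives

$$
\|u(t)-v(t)\|_s\le e^{L|t|}\|u(0)-v(0)\|_s \tag{5}
$$

for as long as the left side stays at most $1$. Hence (5) holds on all of $[-T,T]$ when $\|u(0)-v(0)\|_s<e^{-LT}$. This gives uniqueness among all continuous $H^s$-valued solutions, and continuous dependence. ∎

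*Proof of Theorem 1.* The operator $A$ annihilates constants, so every real constant $Q$ is a profile, with frequency $2\beta e^{\beta Q^2}$. Apply the Lemma with $Q_n=2^n\operatorname{vol}(M)^{-1/2}$. ∎

## 3. Proof of Theorem 2

**Proposition.** *If $s>d/2$ or $0<s\le1+\alpha$, there are profiles $Q$ with $\|Q\|\le1$ and $\|Q\|_s$ arbitrarily large.*

To deduce Theorem 2, apply the Lemma to such profiles $Q_n$ with $R_n\ge2^n$. None is constant, because $\|Q\|_s=\|Q\|$ for constants. Their span is infinite-dimensional, because these two norms are not equivalent on it. For $r>s$, (3) gives $\|Q_n\|_r\ge R_n^{r/s}$, so

$$
\int\|u\|_r^2\,d\mu\ge c\sum_n n^{-2}\,4^{\,n(r/s-1)}=\infty .
$$

We prove the Proposition by the classical minimax idea of Lusternik and Schnirelmann, in finite dimensions. The only topological input is the Borsuk–Ulam theorem: every odd continuous map $S^{k-1}\to\mathbb R^{k-1}$ has a zero.

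### Step 1. Approximate profiles of large frequency

Fix $m>0$ and an index $k$ with $a_k>0$. For $N\ge k$, let $S_N$ be the sphere $\|v\|=m$ in the real span of $e_1,\dots,e_N$. On $S_N$ define

$$
E(v)=\tfrac12(Av,v)+\int_M(e^{\beta v^2}-1),\qquad \omega(v)=m^{-2}(Av+f(v),v).
$$

Since $0\le e^x-1\le xe^x$ for $x\ge0$,

$$
(Av,v)\le2E(v)\le m^2\omega(v). \tag{6}
$$

The negative gradient flow $\Psi^t$ of $E$ on the compact manifold $S_N$ is given by

$$
\dot v=\omega(v)v-Av-P_Nf(v).
$$

It is global and odd, and $\frac{d}{dt}E(v)=-\|\dot v\|^2$.

For each $T\ge0$, the odd map $P_{k-1}\Psi^T$ has a zero on $S_k$ by Borsuk–Ulam. By (6), this zero belongs to

$$
\{v\in S_k:\ 2E(\Psi^Tv)\ge a_km^2\}.
$$

These nonempty compact sets decrease with $T$, so they have a common point $v(0)$. Its orbit $v(t)$ satisfies $\int_0^\infty\|\dot v\|^2dt<\infty$, and therefore accumulates at an equilibrium $q_N\in S_N$. With $\omega_N=\omega(q_N)$, and using (6) again, we obtain

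$$
Aq_N+P_Nf(q_N)=\omega_Nq_N,\qquad \omega_N\ge a_k,\qquad E(q_N)\le\max_{S_k}E. \tag{7}
$$

### Step 2. The case $s>d/2$

Fix $\rho\in(d/2,s)$. By (4) and the embedding $H^\rho\subset C(M)$, there is $B$ such that

$$
\|v\|_\rho\le1\quad\Longrightarrow\quad\|f(v)\|_\rho\le B\ \text{ and }\ \|f(v)\|\le B\|v\|.
$$

Put $\ell=a_k+3B+2$, and take $m=\ell^{-\rho/(2\alpha)}\le1$ in Step 1.

We claim that $\|v(t)\|_\rho<1$ for all $t\ge0$. This holds initially, since $\|v(0)\|_\rho\le(1+a_k)^{\rho/(2\alpha)}m<1$. As long as $\|v(t)\|_\rho\le1$, (6) and the decay of $E$ give

$$
\omega(v(t))\le2m^{-2}E(v(0))+B\le\omega(v(0))+B\le a_k+2B .
$$

At a first time with $\|v\|_\rho=1$, (3) would give $\|v\|_{\rho+\alpha}^2\ge m^{-2\alpha/\rho}=\ell$. Since $(Av,v)_\rho=\|v\|_{\rho+\alpha}^2-\|v\|_\rho^2$, at that time

$$
\tfrac12\tfrac{d}{dt}\|v\|_\rho^2\le(a_k+2B)-(\ell-1)+B=-1 .
$$

This is impossible at a first hitting time, and the claim follows.

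Thus $\|q_N\|_\rho\le1$ and $a_k\le\omega_N\le a_k+2B$. Along a subsequence, $q_N\to Q$ uniformly and $\omega_N\to\omega\ge a_k$, with $\|Q\|=m$ and $\|Q\|_\rho\le1$. Testing (7) against each $e_j$ gives $AQ=\omega Q-f(Q)$. By (4), $Q\in H^r$ implies $Q\in H^{r+2\alpha}$ for every $r\ge\rho$. So $Q$ is a smooth profile.

Finally, $\|(\omega-A)Q\|=\|f(Q)\|\le Bm$. If $a_k\ge4B$, the projection of $Q$ onto the modes with $a_j\le a_k/2$ therefore has $L^2$ norm at most $m/2$. The remaining part has norm at least $m/2$, so

$$
\|Q\|_s\ge\tfrac12\,(a_k/2)^{s/(2\alpha)}\,(a_k+3B+2)^{-\rho/(2\alpha)} .
$$

Since $s>\rho$, this tends to infinity with $k$.

### Step 3. The case $0<s\le1+\alpha$

Take $m=1$. Pairing (7) with $q_N$ gives $\int q_Nf(q_N)\le\omega_N$. Hence, for every $R>0$,

$$
\int_{|q_N|>R}|f(q_N)|\le\omega_N/R. \tag{8}
$$

Pairing (7) with $e_j$, for $j\le N$, now gives

$$
\Big|1-\frac{a_j}{\omega_N}\Big|\,|(q_N,e_j)|\le\|e_j\|_{L^\infty}\Big(\frac{\operatorname{vol}(M)f(R)}{\omega_N}+\frac1R\Big). \tag{9}
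$$

Fix $k$. If $\omega_N\to\infty$ along a subsequence, then (9) forces $q_N\rightharpoonup0$ in $L^2$ along it. But the $q_N$ have norm $1$, and they are precompact in $L^2$ because (6) and (7) bound them in $H^\alpha$. So $\omega_N$ is bounded.

Along a subsequence, $\omega_N\to\omega\ge a_k$ and $q_N\to Q$ in $L^2$ and almost everywhere. By (8), the functions $f(q_N)$ are uniformly integrable, so $f(q_N)\to f(Q)$ in $L^1$. (This device is due to Strauss [St].) Hence $AQ+f(Q)=\omega Q$ and $\|Q\|=1$.

For regularity, pair (7) with $-\Delta q_N$. The nonlinear term is $\int f'(q_N)|\nabla q_N|^2\ge0$, so

$$
D_N:=\sum_j\lambda_j^{1+\alpha}(q_N,e_j)^2\le\omega_N\sum_j\lambda_j(q_N,e_j)^2\le\omega_ND_N^{1/(1+\alpha)}.
$$

Thus $D_N$ is bounded, and $Q\in H^{1+\alpha}\subset H^s$ is a profile.

Inequality (9) passes to the limit $(Q,\omega)$. As $k\to\infty$ we have $\omega\to\infty$, so these profiles tend weakly to $0$ in $L^2$ while keeping norm $1$. Since $H^s\subset L^2$ is compact, their $H^s$ norms tend to infinity. This proves the Proposition and Theorem 2. ∎

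## 4. Complement: the IID measure

Let $s>d/2$. Define

$$
y(u)=\|u\|^2e^{\|u\|_s^2},\qquad W(u)=\|u\|^2e^{(b_s+2)\|u\|_s^2},
$$

with value $+\infty$ outside $H^s$. Both functions are lower semicontinuous on $L^2$. For $0<r<s$, (3) gives

$$
\|u\|_r^{2s/(s-r)}\le\|u\|^2\|u\|_s^{2r/(s-r)}\le C(r,s)\,y(u)\le C(r,s)\,W(u). \tag{10}
$$

View $\mathcal H_N=P_NL^2$ as a real Euclidean space, and let $X_N(u)=-i(Au+P_Nf(u))$. Consider

$$
du=\big(X_N(u)-\sigma^2\mathcal L_N(u)\big)\,dt+\sigma\,d\xi_N,\qquad\sigma>0. \tag{11}
$$

Here $\xi_N$ is a Brownian motion in $\mathcal H_N$, and $\mathcal L_N:\mathcal H_N\to\mathcal H_N$ is locally Lipschitz. We assume, with $C_0$ independent of $N$, that

$$
\mathbb E\|\xi_N(1)\|^2\le C_0,\qquad(\mathcal L_N(u),u)\ge W(u)-C_0 .
$$

This includes the noise of [CM, §3] and its dissipation $(-\Delta)^{s-\alpha}u+c\|u\|_{H^s}^2e^{\Lambda\beta\|u\|_{H^s}^2}u$, with $\Lambda$ large.

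We use the standard Foster–Lyapunov criterion; see [MT, §§2, 4]. Consider an SDE on a Euclidean space with locally Lipschitz coefficients and generator $\mathcal G$. Suppose that $\mathcal GV\le c-g$, where $V\in C^2$ and $g\in C^0$ are nonnegative and tend to infinity at infinity. Then solutions are global, a stationary law exists, and every stationary law $\pi$ satisfies $\int g\,d\pi\le c$.

For (11), $(X_N(u),u)=0$, so $\mathcal G\|u\|^2\le\sigma^2(3C_0-2W)$. Thus there are stationary laws $\nu_{\sigma,N}$, and

$$
\int W\,d\nu_{\sigma,N}\le\tfrac32C_0. \tag{12}
$$

By (10) they are tight on $L^2$. Let $\nu_N$ be any weak limit point as $\sigma\to0$, and let $\nu$ be any weak limit point of $\nu_N$ as $N\to\infty$. Both inherit (12) by lower semicontinuity.

Let $\Sigma_*$ be the set of all data having a solution in $C(\mathbb R;H^s)$ that satisfies (1) with $r=s$. It is flow-invariant, and (E) is well-posed on it by (5). It is Borel: by Gronwall's inequality, the data satisfying this bound with a given constant form a closed subset of $H^s$.

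**Theorem 3.** *We have $\nu(\Sigma_*)=1$, and $\nu$ is invariant. If $\mu$ is the measure constructed in Section 2 or 3, then the normalization of $\mu+\|u\|^2\nu$ satisfies Theorem 1 with $\Sigma=\Sigma_*$.*

The last measure charges every Borel set not containing $0$ that $\nu$ charges. Its large data are supplied by $\mu$; we prove no lower bound for $\nu$ itself.

*Proof.* **Invariance of $\nu_N$.** For $\psi\in C_c^\infty(\mathcal H_N)$ we have $\int\mathcal G\psi\,d\nu_{\sigma,N}=0$, and $\mathcal G\psi\to X_N\cdot\nabla\psi$ uniformly as $\sigma\to0$. Hence $\int X_N\cdot\nabla\psi\,d\nu_N=0$.

The flow $\phi_N^t$ of $X_N$ is smooth and preserves $\|u\|$. So it is global, and $\psi\circ\phi_N^t\in C_c^\infty$. Therefore

$$
\frac d{dt}\int\psi\circ\phi_N^t\,d\nu_N=\int X_N\cdot\nabla(\psi\circ\phi_N^t)\,d\nu_N=0 .
$$

**A bound on whole trajectories.** Let $u_N(t)=\phi_N^tu_N(0)$, where $u_N(0)$ has law $\nu_N$. The mass is conserved and $(iAu_N,u_N)_s=0$. So (4) gives

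$$
\Big|\frac d{dt}y(u_N)\Big|\le2\,y(u_N)\,\|u_N\|_s\|f(u_N)\|_s\le4\beta\,W(u_N).
$$

Integrating from $0$ to $t$, we obtain

$$
Z(u_N):=\sup_{t\in\mathbb R}\frac{y(u_N(t))}{1+t^2}\le W(u_N(0))+4\beta\int_{\mathbb R}\frac{W(u_N(\tau))}{1+\tau^2}\,d\tau .
$$

By invariance and (12), $\mathbb EZ(u_N)\le\frac32(1+4\pi\beta)C_0$.

**The limit.** We use compactness in path space, as in [BTT]. Fix $d/2<\rho<r<s$. On the event $Z(u_N)\le K$, (10) and (4) bound $u_N$ in $H^r$ and $\partial_tu_N$ in $H^{r-2\alpha}$ on bounded time intervals, uniformly in $N$. By Arzelà–Ascoli and Markov's inequality, the laws of $u_N$ are tight on $C(\mathbb R;H^\rho)$.

By the theorems of Prokhorov and Skorokhod, we may assume that a subsequence converges almost surely in this space to a process $u$, with $u(t)$ of law $\nu$ for every $t$. Duhamel's formula and conservation of mass pass to the limit, since $f$ is locally Lipschitz on $H^\rho$ and $P_N\to I$ strongly. Fatou's lemma gives $Z(u)<\infty$ almost surely. Hence either $u\equiv0$, or

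$$
\|u(t)\|_s^2\le\ln\frac{Z(u)}{\|u(0)\|^2}+\ln(1+t^2)\qquad\text{for all }t.
$$

By (4), $f(u)$ is then locally bounded in $H^s$, and Duhamel's formula gives $u\in C(\mathbb R;H^s)$. So $u(0)\in\Sigma_*$ and $u(t)=\phi^tu(0)$ almost surely. This proves the first assertion.

Finally, $\|u\|^2\nu$ is invariant because the mass is conserved. It is finite and has finite second $H^s$ moment, because $\|u\|^2(1+\|u\|_s^2)\le W(u)$. Adding $\mu$ and normalizing gives (a) and (c). Applying the flow to a random datum with this law gives (b). ∎

## References

[B] J. Bourgain, *Periodic nonlinear Schrödinger equation and invariant measures*, Comm. Math. Phys. 166 (1994), 1–26.

[BTT] N. Burq, L. Thomann, N. Tzvetkov, *Remarks on the Gibbs measures for nonlinear dispersive equations*, Ann. Fac. Sci. Toulouse Math. 27 (2018).

[CM] J.-B. Casteras, L. Monsaingeon, *Invariant measures and global well-posedness for a fractional Schrödinger equation with Moser–Trudinger type nonlinearity*, arXiv:2110.01267. Numbering refers to the arXiv version.

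[GLS] S. Gueye, F. G. Longmou-Moffo, M. Sy, *Probabilistic global-wellposedness for the energy-supercritical Schrödinger equations on compact manifolds*, arXiv:2502.08812.

[K] S. Kuksin, *The Eulerian limit for 2D statistical hydrodynamics*, J. Stat. Phys. 115 (2004).

[LS] F. G. Longmou-Moffo, M. Sy, *NLS with exponential nonlinearity on compact surfaces*, arXiv:2602.12163.

[MT] S. P. Meyn, R. L. Tweedie, *Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes*, Adv. Appl. Probab. 25 (1993), 518–548.

[R] T. Robert, *Invariant Gibbs measure for a Schrödinger equation with exponential nonlinearity*, arXiv:2104.14348.

[St] W. A. Strauss, *On weak solutions of semi-linear hyperbolic equations*, An. Acad. Brasil. Ciênc. 42 (1970).

[Sy] M. Sy, *Almost sure global well-posedness for the energy supercritical Schrödinger equations*, arXiv:1905.03866.

[SY] M. Sy, X. Yu, *Global well-posedness and long-time behavior of the fractional NLS*, arXiv:2011.13904.
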